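\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The exceptional set for average root numbers]
{The exceptional set for average root numbers in two isotrivial families}
\author{Claude}
\date{Autonomous unpublished manuscript}

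\begin{abstract}
Diao evaluated the average root numbers of $y^2=x^3+g(n)$ and $y^2=x^3+g(n)x$ over $n\le H^{1/(4d)}$ for all but $o(H^{d+1})$ polynomials $g$ of degree $d$ and height at most $H$.
We prove that the asymptotic formula holds, with a power saving, for all but $O(H^{d/2+2})$ primitive irreducible polynomials.
This is close to the square root of the size of the family.
We also obtain power savings, in the error term and in the exceptional set, for averages of length up to $H^3$.
The proofs count polynomials of small height in ideals of $\ZZ[t]$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a nonzero integer $m$, write $W(m)$ and $W^\star(m)$ for the root numbers of the elliptic curves
\[
y^2=x^3+m\quad\text{and}\quad y^2=x^3+mx,
\]
and put $W(0)=W^\star(0)=0$.
Substituting a polynomial $g(t)$ for $m$ gives an isotrivial elliptic surface.
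Conjecturally, these signs determine the parity of the ranks of its fibres.
V\'arilly-Alvarado \cite{VA} used them to study rational points on del Pezzo surfaces of degree $1$.
Apart from factors at $2$, $3$ and $\infty$, both signs depend only on the squarefull part of $m$.
To average them over the values $g(n)$, one must therefore show that few of these values are divisible by the square of a large prime.

For a fixed polynomial this is a well-known problem.
Hooley \cite{Hoo} settled it in degree $3$, a recent preprint \cite{OAI} treats degree $4$, and Granville \cite{Gra} deduced the general case from the $abc$ conjecture.
More is known when $g$ varies over the polynomials of degree $d$ and height at most $H$, and $n\le x$.
Following Filaseta \cite{Fil} and Shparlinski \cite{Shp}, Browning--Shparlinski \cite{BS} counted squarefree values on average for $d\ge4$ and $x\le H^{1/(d-3)-\ve}$.
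Jelinek \cite{Jel} reached $x\le H^{1/(d/3+9/5)-\ve}$.
Sofos \cite{Sof} found the variance of the count for $x\le H^{1/(d+3)-\ve}$, and Simhi \cite{Sim} found its limiting distribution for $x=H^{o(1)}$.
These moment estimates give exceptional sets of size $H^{d+1-\delta}$, where $\delta$ stays bounded as $d$ grows.

The corresponding result for root numbers is due to Diao \cite[Theorem~1.4]{Diao}, who adapted a transference theorem of Browning--Sofos--Ter\"av\"ainen \cite{BST}.
Let $d\ge2$, $x=H^{1/(4d)}$ and $\theta=\log\log x/\log\log\log x$.
Diao showed that, for $w\in\{W,W^\star\}$ and all but $O(\theta^{-1/3}H^{d+1})$ polynomials,
\begin{equation}\label{eq:diao}
\sum_{1\le n\le x}w(g(n))=\sign(c_g)\kappa_w(g)\,x+O(\theta^{-1/3}x),
\qquad |\kappa_w(g)|<1.
\end{equation}
Here $c_g$ is the leading coefficient and $\kappa_w(g)$ is the Euler product \eqref{eq:kappa} below.

In this paper we show that far fewer polynomials are exceptional.
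Let $\cP_d(H)$ be the set of primitive irreducible $g\in\ZZ[t]$ of degree $d$ and height at most $H$, so that $\#\cP_d(H)\asymp H^{d+1}$.
To allow for large real roots, we keep the sign of $g$ in the main term and put
\[
R_w(g;x)=\sup_{0\le y\le x}
\Bigl|\sum_{1\le n\le y}w(g(n))-\kappa_w(g)\int_0^y\sign(g(t))\,dt\Bigr|.
\]

\begin{theorem}\label{thm:short}
Let $d\ge2$, $2/3\le\vt<1$ and $\ve>0$.
Suppose that $H^\ve\le x\le H^{1/(4d)}$.
Then
\begin{equation}\label{eq:conclusion}
R_w(g;x)\ll x^{\vt+\ve}\quad\text{and}\quad|\kappa_w(g)|<1
\qquad(w=W,W^\star)
\end{equation}
for all $g\in\cP_d(H)$ outside a set of size
\[
O\Bigl(\bigl(H^{(d+3)/2}x^d\bigr)^{1/\vt}H^\ve\Bigr).
\]
\end{theorem}

Take Diao's length $x=H^{1/(4d)}$ and $\vt=1-1/(2d+9)$.
The error term is then $O(x^{1-1/(2d+10)})$, and the number of exceptions is
\[
O(H^{d/2+2}).
\]
The choice $\vt=2/3$ gives the error term $O(x^{2/3+\ve})$ with $O(H^{3d/4+3})$ exceptions.

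Our second theorem allows much longer averages.
It is also the stronger result when $d$ is very small.

\begin{theorem}\label{thm:long}
Let $d\ge2$, let $\alpha,\vt\in[2/3,1)$ and let $\ve>0$.
Suppose that $H^\ve\le x\le H^{1+2\alpha^2(d+1)/d}$.
Then \eqref{eq:conclusion} holds for all $g\in\cP_d(H)$ outside a set of size
\[
O\bigl(H^{(d+1)\gamma+\ve}\bigr),\qquad \gamma=\frac\alpha\vt+(1-\alpha)^2.
\]
\end{theorem}

As $\vt\to1$ we have $\gamma\to1-\alpha(1-\alpha)<1$.
For instance, if $x\le H^{17/9}$ then $\gamma$ may be taken arbitrarily close to $7/9$, in every degree.
For the full box of coefficients we deduce the following form of \eqref{eq:diao}.

\begin{corollary}\label{cor:box}
For each $d\ge2$ there is a $\delta>0$ with the following property.
Let $\ve>0$ and $H^\ve\le x\le H^3$.
For all but $O(H^{d+1}x^{-\delta})$ polynomials $g\in\ZZ[t]$ of degree at most $d$ and height at most $H$, and for $w\in\{W,W^\star\}$,
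\[
\sum_{1\le n\le x}w(g(n))=\sign(c_g)\kappa_w(g)\,x+O(x^{1-\delta}),
\qquad|\kappa_w(g)|<1.
\]
\end{corollary}

The bounds for $R_w$ in both theorems also hold for the indicator function of the squarefree integers, with $\sign$ replaced by $1$ and the same proof.
One expects the asymptotic formula to hold for every irreducible polynomial, with no upper bound on $x$.
We do not prove this, and we do not claim that our exponents are optimal.
Our method does not pass the square root of $\#\cP_d(H)$, for the following reason.

An exceptional polynomial satisfies many conditions $p^2\mid g(n)$ with $p$ of some size $Q$.
We impose these conditions one at a time.
Each step involves about $Q$ choices for $p$ and should divide the number of remaining polynomials by $Q^2$.
Thus $g$ should be determined after about $H^{(d+1)/2}$ choices in all.
The difficulty is that the lattices which arise need not be equidistributed modulo $p^2$.
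We show that a failure of equidistribution forces the corresponding ideal of $\ZZ[t]$ to contain many small polynomials of lower degree.
This gives a recursion in the degree, which we solve in Section~\ref{sec:short}.

The lattice attached to a single condition already appears in \cite{BS}.
We also use the large sieve for square moduli of Baier--Zhao \cite{BZ}, and the argument behind Johnson's bound in coding theory \cite{Joh}.
The main lemma for Theorem~\ref{thm:long} is modelled on Max Noether's bound for linear series on plane curves, for which see Hartshorne \cite{Har}.

\subsection*{Notation}
We put $D=d+1$ and identify a polynomial of degree at most $d$ with its coefficient vector in $\ZZ^D$.
The height $|f|$ is the maximum norm of this vector, and $\Delta_g$ is the discriminant of $g$.
The letter $p$ denotes a prime, $\omega(m)$ counts the distinct prime factors of $m$, and $y^+=\max(y,0)$.
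Implied constants, and the rates in $o(1)$ as $H\to\infty$, may depend on $d,\alpha,\vt,\ve$.
We may assume that $H$ is large.

\section{Root numbers at polynomial values}\label{sec:local}

\subsection{Root number formulas}
Let $w\in\{W,W^\star\}$.
For $m\ne0$ we have
\begin{equation}\label{eq:factor}
w(m)=\sign(m)\prod_pw_p(m),
\end{equation}
with functions $w_p:\ZZ_p\setminus\{0\}\to\{\pm1\}$ of the following kind.
For $p\in\{2,3\}$, the value $w_p(m)$ depends only on $v_p(m)$ and on $mp^{-v_p(m)}$ modulo $p^4$.
For $p\ge5$, we have $w_p(m)=-1$ precisely when
\[
\begin{cases}
p\equiv2\pmod3\text{ and }v_p(m)\equiv2,4\pmod6,&\text{if }w=W,\\
p\equiv3\pmod4\text{ and }v_p(m)\equiv2\pmod4,&\text{if }w=W^\star.
\end{cases}
\]
This is \cite[Lemma~4.1 and Proposition~4.4]{VA} for $W$, and \cite[Lemma~2.1 and Proposition~2.3]{Diao} for $W^\star$.
Those formulas contain an odd character modulo $4$ or $8$, evaluated at the absolute value of the odd part of $m$.
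Removing the absolute value produces $\sign(m)$.
We have absorbed the archimedean factor $-1$ into $w_2$.
Define
\begin{equation}\label{eq:kappa}
\kappa_w(g)=\prod_p\int_{\ZZ_p}w_p(g(t))\,dt.
\end{equation}

\subsection{Reduction to large square divisors}
The next lemma is classical; compare Stewart \cite{Ste}.

\begin{lemma}\label{lem:classes}
Let $f\in\ZZ[t]$ have degree $d$ and let $m\ge1$.
The solutions of $m\mid f(n)$ form at most $d^{\omega(m)}$ disjoint residue classes, each of density at most $(|c_f|/m)^{1/d}$.
\end{lemma}

\begin{proof}
Suppose first that $m=p^k$.
Let $n\in\ZZ_p$ be a solution and let $\beta\in\overline{\QQ}_p$ be a root of $f$ nearest to $n$.
Then $|n-\beta|_p^d\le p^{-k}/|c_f|_p$.
If $n'\in\ZZ_p$ and $|n'-\beta|_p\le|n-\beta|_p$, then $|n'-\beta'|_p\le|n-\beta'|_p$ for every root $\beta'$, so $n'$ is a solution too.
Hence the solution set is a union of at most $d$ balls in $\ZZ_p$, each of measure at most $(p^{-k}/|c_f|_p)^{1/d}$.
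Two balls are nested or disjoint.
The Chinese remainder theorem gives the general case.
\end{proof}

Let $Z(g;x,V)$ be the number of positive integers $n\le x$ for which $p^2\mid g(n)$ for some prime $p>V$ with $p\nmid c_g\Delta_g$.

\begin{proposition}\label{prop:reduction}
Let $g\in\ZZ[t]$ be irreducible over $\QQ$, of degree $d\ge2$ and height at most $H$.
For $1\le V\le x$ we have
\[
R_w(g;x)\ll(Hx)^\ve\bigl(V+xV^{-1/2}+Z(g;x,V)\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:factor}, it suffices to compare $\sum_{n\in I}\prod_pw_p(g(n))$ with $\kappa_w(g)|I|$ for an interval $I\subset(0,x]$, and to split $(0,y]$ at the real roots of $g$.
For $p\ge5$ put $h(p^k)=w_p(p^k)-w_p(p^{k-1})$, and extend $h$ multiplicatively.
Then
\[
\prod_pw_p(m)=\sum_{s,u,r}\sigma(s,u)h(r)\,
\mathbf 1\bigl[m\equiv su\ (\mathrm{mod}\ 6^4s),\ r\mid m\bigr].
\]
Here $s$ runs over the integers $2^a3^b$, $u$ over the reduced residues modulo $6^4$, and $r$ over the squarefull integers coprime to $6$.
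We have $|\sigma(s,u)|\le1$ and $|h(r)|\le2^{\omega(r)}$.
Let $\delta(s,u,r)$ be the density of the $n$ for which $m=g(n)$ satisfies the condition in brackets.
Put $\Delta=6|c_g\Delta_g|$, and let $q(r)$ be the product of the primes which divide $r$ but not $\Delta$.

\emph{Terms with $q(r)\le V$.}
The condition is a single congruence $g(n)\equiv b\pmod{6^4sr}$.
It has no solution in $I$ when $sr>X:=DHx^d$.
By Lemma~\ref{lem:classes}, the number of solutions in $I$ therefore differs from $|I|\delta(s,u,r)$ by
\[
\ll d^{\omega(r)}\min\bigl\{1,x(X/sr)^{1/d}\bigr\}
\le d^{\omega(r)}(x^dX/sr)^\ve,
\]
for $\ve\le1/d$.
Multiply by $|h(r)|$ and sum over the triples with $q(r)=q$.
The result is $O((x^dX)^\ve C^{\omega(q\Delta)})$ for some $C=C(d,\ve)$.
The total error from $q\le V$ is thus $O((Hx)^{O(\ve)}V)$.

\emph{Completing the main term.}
The density of $p^k\mid g(n)$ is at most $dp^{-k}$ if $p\nmid\Delta$.
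If $p\mid\Delta$, the sum of these densities over $k$ is $O(1+v_p(c_g))$, by Lemma~\ref{lem:classes}.
The densities at $2$ and $3$ sum to $1$.
Hence
\[
\sum_{q(r)>V}\ \sum_{s,u}|h(r)|\delta(s,u,r)
\ll H^\ve\sum_{q>V}\frac{(4d)^{\omega(q)}}{q^2}\ll\frac{(HV)^\ve}V.
\]
The complete series converges absolutely, and factors as \eqref{eq:kappa}.

\emph{Terms with $q(r)>V$.}
By the divisor bound, each $n$ contributes $O((Hx)^\ve)$.
It contributes only if $q^2\mid g(n)$ for a squarefree $q>V$ coprime to $\Delta$.
Unless $n$ is counted by $Z(g;x,V)$, all prime factors of $q$ are at most $V$.
In that case $q$ has a divisor $q'\in(V^{1/2},V]$.
The number of such $n$ is at most
\[
\sum_{V^{1/2}<q'\le V}d^{\omega(q')}\Bigl(\frac x{q'^2}+1\Bigr)\ll x^\ve(xV^{-1/2}+V).
\]
The proposition follows on redefining $\ve$.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $g\in\ZZ[t]$ be irreducible over $\QQ$.
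If $\QQ[t]/(g)$ contains neither $\QQ(\sqrt{-3})$ nor $\QQ(\sqrt{-1})$, then $|\kappa_w(g)|<1$ for $w=W,W^\star$.
This hypothesis fails for $O(H^{d/2+1})$ elements of $\cP_d(H)$.
\end{lemma}

\begin{proof}
Let $F=\QQ(\sqrt{-3})$ if $w=W$, and $F=\QQ(\sqrt{-1})$ otherwise.
If $F\not\subset\QQ[t]/(g)$, then $g$ has a simple root modulo infinitely many primes inert in $F$, by \cite[Lemma~4.4]{Diao}.
For such a prime $p\ge5$, the function $v_p(g(t))$ takes each of the values $1$ and $2$ on a set of positive measure.
The corresponding factor of \eqref{eq:kappa} then has modulus less than $1$, as in \cite[Lemma~6.5]{Diao}.

Now suppose that $g\in\cP_d(H)$ and $F\subset\QQ[t]/(g)$.
Since $F$ has class number one, Gauss's lemma gives $g=\pm f\bar f$ with $f\in\mathcal O_F[t]$ of degree $d/2$.
Mahler measure is multiplicative, so the coefficients of $f$ are $O(H^{1/2})$.
There are $O(H)$ choices for each of them.
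\end{proof}

\subsection{Dyadic decomposition}\label{sec:dyadic}
From now on $H^\ve\le x\le H^4$ and $V=x^\vt$.
Let $N\le x$ be a positive integer and let $V\le Q\le(DHx^d)^{1/2}$.
Put
\[
\cB(g)=\{(n,p):N<n\le2N,\ Q<p\le2Q,\ p\nmid c_g\Delta_g,\ p^2\mid g(n)\}.
\]
Let $\cE=\cE(N,Q)$ be the set of $g\in\cP_d(H)$ with $c_g>0$ for which at least $V$ distinct integers $n$ occur in $\cB(g)$.
Let $N$ and $Q/V$ run over powers of $2$.
If neither $g$ nor $-g$ lies in any of the resulting $O(\log^2H)$ sets, then
\begin{equation}\label{eq:Z}
Z(g;x,V)\ll V\log^2H.
\end{equation}

It remains to bound $\#\cE$.
We may assume that $N\ge V$, and we put
\begin{equation}\label{eq:K}
K=N/V,\qquad\text{so that}\qquad1\le K\le V^{1/\vt-1}\le Q^{1/\vt-1}.
\end{equation}
Since $Q^2\ge N$, each prime occurs in at most $d$ pairs of $\cB(g)$.
A prime occurring in a common pair of $\cB(g)$ and $\cB(g')$ divides the resultant of $g$ and $g'$.
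For distinct $g,g'\in\cE$, this resultant is nonzero and $O(H^{2d})$.
As $Q\ge H^{2\ve/3}$, we obtain
\begin{equation}\label{eq:overlap}
\#(\cB(g)\cap\cB(g'))\ll1\qquad(g,g'\in\cE,\ g\ne g').
\end{equation}
Finally, by considering a largest coefficient of $f$, we see that
\begin{equation}\label{eq:divide}
|(t-n)f|\ge(n-1)|f|\ge N|f|\qquad(f\in\ZZ[t],\ n>N).
\end{equation}

\section{Square divisors in lattices}\label{sec:lattice}

For a subgroup $\Gamma\subset\ZZ^D$ and $B>0$, write $\Gamma(B)=\#\{f\in\Gamma:|f|\le B\}$.

\begin{lemma}\label{lem:cosets}
For fixed $C$, a coset of $\Gamma$ has $O(\Gamma(B))$ elements with $|f|\le CB$.
Moreover, for subgroups $\Gamma_1,\Gamma_2\subset\Gamma$,
\[
\Gamma_1(B)\,\Gamma_2(B)\ll\Gamma(B)\cdot(\Gamma_1\cap\Gamma_2)(B).
\]
\end{lemma}

\begin{proof}
For the first assertion, cover the region by $O(1)$ cubes of side $B$ and take differences within each cube.
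For the second, let $f_i\in\Gamma_i$ with $|f_i|\le B$.
The sum $f_1+f_2$ takes $O(\Gamma(B))$ values, and it determines $f_1$ modulo $\Gamma_1\cap\Gamma_2$.
\end{proof}

Let $Y\ge1$, and let $\varphi:\Gamma\to\ZZ$ be a homomorphism with $\varphi(f)\ll Y$ whenever $|f|\le2B$.
Put
\[
A=\Gamma(B),\qquad A'=(\ker\varphi)(B),\qquad
A_r=\#\{f\in\Gamma:|f|\le B,\ r^2\mid\varphi(f)\}.
\]
The next lemma rests on factoring a difference of squares.
Related devices are familiar from exponential sums over squarefree integers; compare \cite{Tol}.

\begin{lemma}\label{lem:squares}
For $R\ge1$, the number of pairs $(f,r)$ with $f\in\Gamma$, $|f|\le B$, $r>R$ and $r^2\mid\varphi(f)\ne0$ is
\[
\ll Y^\ve(AA'Y)^{1/2}R^{-1}.
\]
\end{lemma}

\begin{proof}
Let $G=\{\varphi(f):f\in\Gamma,\ |f|\le B\}$.
By Lemma~\ref{lem:cosets}, each element of $G$ arises $O(A')$ times, and $A'\cdot\#(G-G)\le\Gamma(3B)\ll A$.
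Let $M$ count the pairs $(a,r)$ with $a\ne0$, $r>R$ and $ar^2\in G$.
Since $a\ll Y/R^2$, Cauchy's inequality gives
\[
M^2\ll YR^{-2}\,\#\{(a,r,r'):a\ne0,\ r,r'>R,\ ar^2\in G,\ ar'^2\in G\}.
\]
If $r=r'$, then $ar^2$ is a nonzero element of $G\subset G-G$.
Otherwise $a(r-r')(r+r')$ is a nonzero element of $G-G$.
By the divisor bound there are $O(Y^\ve A/A')$ triples.
The number of pairs $(f,r)$ is $O(A'M)$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:step}
Fix an integer $J\ge1$.
Let $\cX$ consist of $J$ primes in $(Q,2Q]$ for which $A_p$ is largest, and let $S$ be the sum of $A_p$ over the other primes in $(Q,2Q]$.
Then $(QY)^{-\ve}S$ is $O_J$ of each of the quantities
\begin{gather}
A+QA',\label{eq:a}\\
QA^{1-1/j}A'^{\,1/j}+Q^{-1}A^{1-1/(2j)}(YA')^{1/(2j)}\qquad(j=1,\dots,J),\label{eq:b}\\
AQ^{-1}+A'\bigl(Q+YQ^{-2}+\min\{YQ^{-3/2},Y^{1/2}\}\bigr).\label{eq:c}
\end{gather}
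\end{proposition}

\begin{proof}
For \eqref{eq:a}, separate the $f$ with $\varphi(f)=0$ and apply the divisor bound to the others.

For \eqref{eq:b}, note that the sum of $A_p$ over $(Q,2Q]$ is still at least $S$ after any $j-1$ primes are removed.
Lemma~\ref{lem:cosets} therefore gives
\[
\Bigl(\frac SA\Bigr)^j
\le\sum_{\substack{Q<p_1,\dots,p_j\le2Q\\\text{distinct}}}\ \prod_{l=1}^j\frac{A_{p_l}}A
\ll\sum_{Q^j<r\le(2Q)^j}\frac{A_r}A.
\]
By Lemma~\ref{lem:squares}, the last sum is $\ll Q^jA'/A+Y^\ve Q^{-j}(YA'/A)^{1/2}$.
Now take $j$th roots.

For \eqref{eq:c}, let $c(m)$ count the $f\in\Gamma$ with $|f|\le2B$ and $\varphi(f)=m$, and put $U(\beta)=\sum_mc(m)e^{2\pi i\beta m}$.
Then $U(0)\ll A$ and $\sum_mc(m)^2\ll AA'$.
Consider the pairs $(f,f+f')$ with $f$ counted by $A$ and $f'$ counted by $A_p$.
Orthogonality gives
\[
AA_p\le\frac1{p^2}\sum_{b\bmod p^2}|U(b/p^2)|^2.
\]
Sum this over $p$.
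The terms $b=0$ contribute $O(A^2/Q)$.
By the classical large sieve, the fractions with denominator $p$ contribute $O(Q^{-2}(Y+Q^2)AA')$.
For the remaining fractions we use \cite[Theorem~1]{BZ}, which gives
\[
\sum_{q\le2Q}\ \sum_{\substack{b\bmod q^2\\(b,q)=1}}|U(b/q^2)|^2
\ll(QY)^\ve\bigl(Q^3+Y+\min\{YQ^{1/2},Y^{1/2}Q^2\}\bigr)\sum_m|c(m)|^2
\]
for any coefficients supported on an interval of length $O(Y)$.
Division by $A$ completes the proof.
\end{proof}

\section{The exceptional set for short averages}\label{sec:short}

We keep the notation of Section~\ref{sec:dyadic}.
The aim of this section is the following bound.

\begin{proposition}\label{prop:short}
If $x\le H^{1/(4d)}$, then $\#\cE\le(H^{(d+3)/2}x^d)^{1/\vt}H^{o(1)}$.
\end{proposition}

For $0\le i\le d$, put
\[
P_i=\{f\in\ZZ[t]:\deg f\le d-i,\ |f|\le HN^{-i}\},\qquad X_i=HN^{d-2i},
\]
and let $P_i=\{0\}$ for $i>d$.
For $i\le d$, we have $f(n)\ll X_i$ when $f\in P_i$ and $N<n\le2N$.
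Also
\begin{equation}\label{eq:sizes}
H^{3/4}\le X_i\le H^{5/4},\qquad \#P_i\ll(HN^{-i})^{D-i}=X_iX_{i+1}\cdots X_d.
\end{equation}

\subsection{Very large primes}

\begin{lemma}\label{lem:verylarge}
If $Q^2>H$, then $\#\cE\le H^{D/(2\vt)+o(1)}$.
\end{lemma}

\begin{proof}
For each $g\in\cE$ there are $\gg V^D$ tuples of $D$ distinct integers occurring in $\cB(g)$.
Hence one tuple $(n_0,\dots,n_d)$ serves for $\gg K^{-D}\#\cE$ polynomials.
We count these by choosing the values $g(n_i)$ in turn.

Suppose that $g(n_0),\dots,g(n_{i-1})$ are given, and put $M=\prod_{l<i}|n_i-n_l|$.
By \eqref{eq:divide}, the value $g(n_i)$ lies in a fixed class $b$ modulo $M$ and in a fixed interval of length $O(MX_i)$.
Write $g(n_i)=ap^2$, where $Q<p\le2Q$ and $0<|a|\ll X_0/Q^2$.
Since $p>N$, we have $p\nmid M$.
Thus $e=\gcd(b,M)$ divides $a$.

For fixed $a$, the prime $p$ lies in $H^{o(1)}$ classes modulo $M/e$, and in an interval of length $O(MX_i/(|a|Q))$.
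The number of possible values of $g(n_i)$ is therefore at most
\[
H^{o(1)}\sum_{\substack{0<|a|\ll X_0/Q^2\\e\mid a}}\Bigl(\frac{eX_i}{|a|Q}+1\Bigr)
\le H^{o(1)}\Bigl(\frac{X_i}Q+\frac{X_0}{Q^2}\Bigr).
\]
The first term dominates, because $X_0/X_i\le N^{2d}\le H^{1/2}<Q$.
Hence
\[
\#\cE\le K^DH^{D+o(1)}Q^{-D}\le K^DH^{D/2+o(1)}.
\]
We conclude by \eqref{eq:K}, since $V\le H^{1/2}$.
\end{proof}

For the rest of the section we assume that $Q^2\le H$.

\subsection{A tree of ideals}
Put
\[
\lambda=2\log Q,\qquad \xi_i=\log X_i,\qquad \ell_i=\xi_i+\dots+\xi_d,\qquad J=\lceil\xi_0/\lambda\rceil,
\]
with $\xi_i=\ell_i=0$ for $i>d$.
Note that $J\ll1$.

We construct a tree of bounded depth.
A node of depth $k$ is a sequence of pairs $(n_1,p_1),\dots,(n_k,p_k)$.
It carries the ideal
\[
I=\{f\in\ZZ[t]:p_l^2\mid f(n_l)\text{ for }1\le l\le k\},
\]
and we refer to the node by this ideal.
The root carries $\ZZ[t]$.

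Given a node $I$, call $n\in(N,2N]$ \emph{admissible} if $p_l\nmid n-n_l$ for every $l$.
At most $k(N/Q+1)\le V/4$ integers are inadmissible.
For admissible $n$ and $0\le i\le d$, we apply Proposition~\ref{prop:step} with
\[
\Gamma=\{f\in I:\deg f\le d-i\},\quad B=HN^{-i},\quad\varphi(f)=f(n),\quad Y=X_i.
\]
If $(t-n)f\in I$, then $f\in I$ by admissibility.
Together with \eqref{eq:divide}, this shows that
\begin{equation}\label{eq:kernel}
A=\#(I\cap P_i),\qquad A'\le\#(I\cap P_{i+1}).
\end{equation}
Let $\cX(n)$ be the union over $i$ of the sets $\cX$ in Proposition~\ref{prop:step}.
It has $O(1)$ elements.
Write $I_{n,p}=\{f\in I:p^2\mid f(n)\}$.

\begin{lemma}\label{lem:branch}
For every node $I$ there is an admissible $n$ such that
\[
\#(\cE\cap I)\ll K+K\sum_{\substack{Q<p\le2Q\\p\notin\cX(n)}}\#(\cE\cap I_{n,p}).
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of pairs $(n,p)$ with $n$ admissible and $p\in\cX(n)$, so that $\#\Omega\ll N$.
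Suppose that exactly $M$ polynomials $g\in\cE$ have $\#(\cB(g)\cap\Omega)\ge V/4$.
Let $T\ge MV/4$ be the sum of these $M$ cardinalities.
Cauchy's inequality and \eqref{eq:overlap} give
\[
T^2\ll N(T+M^2)\ll NT+NV^{-2}T^2.
\]
Since $NV^{-2}\le x^{-1/3}$, it follows that $T\ll N$, and so $M\ll K$.

For every other $g\in\cE\cap I$, at least $V/2$ admissible integers occur in $\cB(g)\setminus\Omega$.
Some admissible $n$ therefore occurs in this way for a proportion at least $1/(2K)$ of these polynomials.
\end{proof}

We fix such an $n$, and take the children of $I$ to be the $I_{n,p}$ in the lemma.
There are at most $Q^k$ nodes of depth $k$.
Define $\tau_k(i)$ by
\[
\sum_{I\text{ of depth }k}\#(I\cap P_i)=Q^k\exp\tau_k(i).
\]
Iterating Lemma~\ref{lem:branch} gives, for bounded $k$,
\begin{equation}\label{eq:tree}
\#\cE\ll(KQ)^k\bigl(1+\exp\tau_k(0)\bigr).
\end{equation}

We write $\lesssim$ for an inequality which holds up to an additive term $o(\log H)$.
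Only boundedly many such inequalities will be combined.
By \eqref{eq:sizes} we have $\tau_0(i)\lesssim\ell_i$.
Also $\tau_k(i)\le0$ for $i>d$.

Now let $i\le d$, and suppose that $\tau_k(i)\lesssim z$ and $\tau_k(i+1)\lesssim z'$.
Insert \eqref{eq:kernel} in Proposition~\ref{prop:step} and sum over the nodes of depth $k$, using H\"older's inequality for \eqref{eq:b}.
From \eqref{eq:a} and \eqref{eq:b} we obtain
\begin{align}
\tau_{k+1}(i)&\lesssim\max\{z-\lambda/2,\ z'\},\label{eq:r1}\\
\tau_{k+1}(i)&\lesssim\max\Bigl\{z-\frac{z-z'}j,\ z-\lambda+\frac{\xi_i-z+z'}{2j}\Bigr\}
\qquad(1\le j\le J).\label{eq:r2}
\end{align}
The two choices in the minimum in \eqref{eq:c} give
\begin{align}
\tau_{k+1}(i)&\lesssim\max\Bigl\{z-\lambda,\ z'+\xi_i-\frac{3\lambda}2,\ z'+\frac{\xi_i-\lambda}2\Bigr\}
&&\text{if }\xi_i\ge\lambda,\label{eq:r3}\\
\tau_{k+1}(i)&\lesssim\max\{z-\lambda,\ z'\}
&&\text{if }\xi_i\le5\lambda/4.\label{eq:r4}
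\end{align}

Perfect equidistribution would give $\tau_k(i)\lesssim(\ell_i-k\lambda)^+$.
We first prove this for one value of $i$.
Let $m\le D$ be the least index with $\xi_m\le5\lambda/4$.

\begin{lemma}\label{lem:base}
For bounded $k$ we have $\tau_k(m)\lesssim(\ell_m-k\lambda)^+$.
\end{lemma}

\begin{proof}
We claim that $\tau_k(i)\lesssim\max\{\ell_i-k\lambda,\ell_{i+k}\}$ for $i\ge m$.
This is clear if $k=0$ or $i>d$.
By induction and \eqref{eq:r4}, the quantity $\tau_{k+1}(i)$ is bounded by the largest of the numbers
\[
\ell_{i+s}-(k+1-s)\lambda,\qquad s\in\{0,1,k,k+1\}.
\]
This expression is convex in $s$, because the $\xi_i$ are nonincreasing.
Its maximum occurs at $s=0$ or $s=k+1$, which proves the claim.

It remains to check that $\ell_{m+k}\le(\ell_m-k\lambda)^+$.
This is trivial unless $1\le k\le d-m$.
In that range
\[
\ell_m-\ell_{m+k}=\tfrac k2(\xi_m+\xi_{m+k-1})\ge\tfrac k2(\xi_m+\xi_{d-1}).
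\]
If $m=0$, then $\xi_m+\xi_{d-1}\ge2\log H\ge2\lambda$.
If $m>0$, then
\[
\xi_m+\xi_{d-1}=\xi_{m-1}+\xi_d\ge\tfrac54\lambda+\tfrac34\log H\ge2\lambda.\qedhere
\]
\end{proof}

\subsection{Comparison functions}
For $i<m$, the recursions do not preserve the bound $(\ell_i-k\lambda)^+$.
We round off its corner to obtain a bound which they do preserve.
This is what keeps the loss independent of $d$.

\begin{lemma}\label{lem:profile}
For $\nu>0$ there are convex piecewise linear functions $\psi_\nu:\RR\to\RR$, with slopes in $[0,1]$, which have the following properties.
\begin{enumerate}
\item The value $\psi_\nu(u)$ is nondecreasing in $\nu$, and $u^+\le\psi_\nu(u)\le\psi_2(u)$.
Moreover $\psi_2(u)=1+u/2$ for $-2\le u\le-1$.
\item Let $\rho=1/(1+\nu)$ and $u\in\RR$.
Let $a$ and $b$ be the mean slopes of $\psi_\nu$ on $[u-\rho,u]$ and on $[u-1,u-\rho]$, respectively.
Then at least one of the following holds:
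\begin{enumerate}
\item[(i)] $a\le1/2$;
\item[(ii)] $(j-1)a\le\nu b$ and $\nu(1-b)\le(2j-1)(1-a)$, for some positive integer $j\le1+\nu$;
\item[(iii)] $b\ge\max\{1/2,\,1-1/(2\nu)\}$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\nu\le3/2$.
Put $\bar\nu=\max(1,\nu)$ and
\[
\psi_\nu(u)=\max\Bigl\{0,\ \frac{u+1}2,\ \frac{\bar\nu u+1}2,\ u\Bigr\}.
\]
The successive slopes are $0$, $1/2$, $\bar\nu/2$ and $1$.
The breakpoints are $-1$, $0$ and $u_1=1/(2-\bar\nu)\ge1$.
If $u\le0$, then (i) holds.
If $0<u\le u_1$, then $a\le\bar\nu/2$ and $b\ge1/2$.
This gives (i) when $\nu\le1$.
When $\nu>1$ it gives (ii) with $j=2$, since $\nu/2\le3(1-\nu/2)$.
If $u>u_1$, then $b\ge\bar\nu/2$, and (iii) follows from $\nu+1/\nu\ge2$.

For $\nu>3/2$ we use a single function.
It vanishes for $u\le-2$, and has slope
\[
s_l=\frac1{1+(2/3)^l}\quad\text{on }(l-2,l-1),\qquad l=0,1,2,\dots.
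\]
If $u\le-1$, then (i) holds.
If $l-2<u\le l-1$ with $l\ge1$, then $a\le s_l$ and $b\ge s_{l-1}$.
Put $\zeta=\nu s_{l-1}/s_l$ and $j=\lfloor\zeta\rfloor+1$.
As $5/6\le s_{l-1}/s_l\le1$, we have $2\le j\le1+\nu$.
Then $(j-1)s_l\le\nu s_{l-1}$, and
\[
\nu(1-s_{l-1})=\tfrac32\zeta(1-s_l)\le(2j-1)(1-s_l).
\]
Thus (ii) holds, and (2) is proved.

For (1), observe that
\[
\sum_{l\ge0}(1-s_l)<\frac12+\frac25+\frac4{13}+\frac8{35}+\frac{16}{97}+\frac{32}{275}+3\Bigl(\frac23\Bigr)^6<2.
\]
Hence $\psi_2(u)\ge\max\{0,1+u/2,u\}$.
This is at least $\psi_{3/2}(u)$, because $3u/4+1/2$ is the mean of $1+u/2$ and $u$.
Monotonicity for $\nu\le3/2$ is clear, since the term involving $\bar\nu$ matters only for $u\ge0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:short}}
By Lemma~\ref{lem:verylarge}, only the case $Q^2\le H$ remains.
For $i<m$ put $\nu_i=\xi_i/\lambda-1$ and
\[
\Psi_i(y)=\xi_i\psi_{\nu_i}(y/\xi_i).
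\]
Also put $\Psi_m(y)=y^+$.
A supporting line of $\psi_\nu$ with slope $s\in[0,1]$ has intercept $\min_u(\psi_\nu(u)-su)\ge0$.
Thus $\xi\psi_\nu(y/\xi)$ is nondecreasing in $\xi$, as well as in $\nu$.
It follows that $\Psi_0\ge\Psi_1\ge\dots\ge\Psi_m$.

We claim that, for bounded $k$,
\begin{equation}\label{eq:claim}
\tau_k(i)\lesssim\Psi_i(\ell_i-k\lambda)\qquad(0\le i\le m).
\end{equation}
This holds for $k=0$, and for $i=m$ it is Lemma~\ref{lem:base}.
Assume it for $k$, and let $i<m$.
Apply Lemma~\ref{lem:profile}(2) with $\nu=\nu_i$ and $u=(\ell_i-k\lambda)/\xi_i$, so that $\rho=\lambda/\xi_i$.
Write $z_0=\Psi_i(\ell_i-(k+1)\lambda)$ for the desired bound.
Since $\Psi_{i+1}\le\Psi_i$, we may take
\[
z=\xi_i\psi_\nu(u)=z_0+a\lambda,\qquad
z'=\xi_i\psi_\nu(u-1)=z_0-\nu b\lambda
\]
in the recursions.
Here $\xi_i=(1+\nu)\lambda$.
The right-hand sides of \eqref{eq:r1}, \eqref{eq:r2} and \eqref{eq:r3} then equal $z_0$ plus $\lambda$ times, respectively,
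\begin{gather*}
\max\{a-\tfrac12,\ -\nu b\},\\
\max\Bigl\{\frac{(j-1)a-\nu b}j,\ \frac{\nu(1-b)-(2j-1)(1-a)}{2j}\Bigr\},\\
\max\{a-1,\ \nu(1-b)-\tfrac12,\ \nu(\tfrac12-b)\}.
\end{gather*}
These are nonpositive in cases (i), (ii) and (iii), respectively.
In case (ii) we have $j\le1+\nu\le J$.
This proves \eqref{eq:claim}.

Choose $k=\lfloor(\ell_0+2\xi_0)/\lambda\rfloor$, which is bounded.
Since $\lambda\le\xi_0$, we have $(\ell_0-k\lambda)/\xi_0\in[-2,-1]$.
By \eqref{eq:claim} and Lemma~\ref{lem:profile}(1),
\[
\tau_k(0)\lesssim\xi_0+\tfrac12(\ell_0-k\lambda).
\]
Put $E=\exp(\xi_0+\ell_0/2)=H^{(d+3)/2}N^d$.
We have shown that $Q^k\le E$ and $Q^k\exp\tau_k(0)\le EH^{o(1)}$.
Moreover $K^k\le E^{1/\vt-1}$, by \eqref{eq:K}.
Substitution in \eqref{eq:tree} gives $\#\cE\le E^{1/\vt}H^{o(1)}$.
\qed

\section{The exceptional set for long averages}\label{sec:long}

For long averages, the factor $x^d$ in Proposition~\ref{prop:short} is too costly.
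We use instead a bound which depends only on the index of the ideal.

\begin{lemma}\label{lem:noether}
Let $0\le y\le1$.
Let $I\subset\ZZ[t]$ be an ideal with $I\cap\ZZ=q\ZZ$, where $q\ge H^{2Dy}$.
Then
\[
\#(I\cap\cP_d(H))\ll H^{D(1-y)^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $I\cap\cP_d(H)$ contains two nonproportional elements.
Let $g$ be one of them.
The lattice $\Gamma=\{f\in I:\deg f\le d\}$ has rank $D$.
Let $\sigma_1\le\dots\le\sigma_r$ be those of its successive minima, for the maximum norm, which are at most $H$.
Let $f_1,\dots,f_r$ be corresponding independent vectors.
Then $r\ge2$, and the standard lattice point bound gives
\begin{equation}\label{eq:minima}
A:=\Gamma(H)\ll\frac{H^r}{\sigma_1\cdots\sigma_r},\qquad\text{whence}\qquad\sigma_1\ll HA^{-1/r}.
\end{equation}

Put $u=D-r$, and let $U_i$ be the $\QQ$-span of the $t^jf_l$ with $l\le i$ and $0\le j\le u$.
Multiplication by $t$ raises the largest degree, so $\dim U_i\ge i+u$.

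We claim that $U_r$ contains every polynomial of degree at most $d+u$.
The span of $f_1,\dots,f_r$ contains $g$, so its image in the field $\QQ[t]/(g)$ has dimension $r-1\ge1$.
A nonzero proper subspace $L$ of this field satisfies $L+tL\ne L$.
Since $r-1+u=d$, the space $U_r$ maps onto the field.
It also contains $g,tg,\dots,t^ug$, and the claim follows.

Choose a basis of $U_1$ from the vectors $t^jf_1$, and extend it in turn to bases of $U_2,\dots,U_r$ using the vectors $t^jf_l$.
The first $i+u$ basis vectors have height at most $\sigma_i$, and there are $D+u=r+2u$ vectors in all.
They lie in $I$.
Since $1$ has order $q$ modulo $I$, their determinant is at least $q$ in absolute value.
Hadamard's inequality and \eqref{eq:minima} now give
\[
H^{2Dy}\ll\sigma_1^u\cdot\sigma_1\cdots\sigma_r\cdot H^u\ll H^{2D-r}A^{-D/r}.
\]
Thus $A\ll H^{r(2D(1-y)-r)/D}$.
The exponent is at most $D(1-y)^2$.
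\end{proof}

\begin{proposition}\label{prop:long}
Under the hypotheses of Theorem~\ref{thm:long}, we have $\#\cE\le H^{D\gamma+o(1)}$.
\end{proposition}

\begin{proof}
Suppose first that $Q\le H^{D\alpha}$.
Let $k$ be the least positive integer with $Q^k\ge H^{D/3}$, and write $Q^k=H^{Dy}$.
Then $k\ll1$ and $1/3\le y\le\alpha$.
For each $g\in\cE$, the set $\cB(g)$ contains $\gg V^k$ sequences of $k$ pairs with distinct primes.
There are at most $(NQ)^k$ possible sequences, and each defines an ideal to which Lemma~\ref{lem:noether} applies.
By \eqref{eq:K},
\[
\#\cE\ll(KQ)^kH^{D(1-y)^2}\le H^{DF(y)},\qquad F(y)=y/\vt+(1-y)^2.
\]
The function $F$ is convex and $F(1/3)\le F(2/3)\le F(\alpha)=\gamma$.
Hence $F(y)\le\gamma$.

Now suppose that $Q>H^{D\alpha}$.
For each $n\in(N,2N]$, apply Lemma~\ref{lem:squares} with $\Gamma=\ZZ^D$, $B=H$, $\varphi(f)=f(n)$, $Y=HN^d$ and $R=Q$.
We have $A\ll H^D$, and $A'\ll1+(H/N)^d$ by \eqref{eq:divide}.
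The upper bound for $x$ gives $A'Y\ll H^{D(1+2\alpha^2)}$.
Each $g\in\cE$ is counted for at least $V$ values of $n$, so
\[
\#\cE\le KQ^{-1}H^{D(1+\alpha^2)+o(1)}.
\]
Finally $KQ^{-1}\le Q^{1/\vt-2}\le H^{D\alpha(1/\vt-2)}$, which gives the result.
\end{proof}

\section{Averages for almost all polynomials}

\begin{proof}[Proof of Theorems~\ref{thm:short} and~\ref{thm:long}]
Discard $\pm g$ for every $g$ in one of the $O(\log^2H)$ dyadic sets $\cE(N,Q)$.
By Propositions~\ref{prop:short} and~\ref{prop:long}, their number is within the stated bounds.
Discard also the $O(H^{d/2+1})$ polynomials in Lemma~\ref{lem:strict}.
This is acceptable in both theorems, since $\gamma\ge7/9$ and $7D/9\ge d/2+1$.
Every remaining $g\in\cP_d(H)$ satisfies $|\kappa_w(g)|<1$ and \eqref{eq:Z}.
As $xV^{-1/2}\le V$ and $H\le x^{1/\ve}$, Proposition~\ref{prop:reduction} gives $R_w(g;x)\ll x^{\vt+\ve}$.
\end{proof}

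\begin{proof}[Proof of Corollary~\ref{cor:box}]
Take $\alpha^2=d/(d+1)$, so that Theorem~\ref{thm:long} covers $x\le H^3$.
Choose $\vt$ so that $\gamma<1$.
The preceding proof discards $O(H^{D-2\eta})$ primitive polynomials, for some $\eta=\eta(d)\in(0,1/2)$.

We now exclude the polynomials of degree less than $d$ and those which are reducible over $\QQ$.
There are $O(H^d\log H)$ of these, by \cite{Kub}.
We exclude the $O(H^{D-\eta})$ polynomials whose content exceeds $H^\eta$ or whose primitive part was discarded.
Lastly we exclude the $O(H^Dx^{-1/4})$ polynomials with $|c_g|<Hx^{-1/4}$.

Passing from a primitive polynomial to an integer multiple does not increase $Z(g;x,V)$, and does not change $\QQ[t]/(g)$.
Hence \eqref{eq:conclusion} holds for every remaining $g$, by Proposition~\ref{prop:reduction} and Lemma~\ref{lem:strict}.
The real roots of $g$ are at most $1+x^{1/4}$, so
\[
\int_0^x\sign(g(t))\,dt=\sign(c_g)\,x+O(x^{1/4}).
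\]
The corollary follows with $\delta=\min\{\eta/3,(1-\vt)/2\}$.
\end{proof}

\end{document}
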